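\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[An asymmetric mean field equation]{A short proof of mass quantization and supercritical existence for an asymmetric mean field equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean field equation, Blow-up analysis, Leray--Schauder degree}
\subjclass[2020]{35J61, 35B44, 35R01, 47H11}

\begin{abstract}
We give short proofs of Jevnikar's theorems on local blow-up masses, compactness and doubly supercritical existence for the asymmetric sinh-Gordon mean field equation on a closed surface.

The masses are determined by Suzuki's mean value inequality, a Pohozaev identity and a single rescaling. Existence then follows by deforming the equation to an odd or to a decoupled problem, with no use of Moser--Trudinger inequalities. The argument also removes the positive genus assumption from the one range of parameters where it was imposed.
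\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected orientable surface of area one. This paper deals with the equation
\begin{equation}\label{eq}
-\Delta u=\rho_1\left(\frac{h_1e^{u}}{\int_M h_1e^{u}\,dV_g}-1\right)-a\rho_2\left(\frac{h_2e^{-au}}{\int_M h_2e^{-au}\,dV_g}-1\right),\qquad \int_M u\,dV_g=0.
\end{equation}
Throughout, the weights $h_1,h_2$ are smooth and positive, the parameters $\rho_1,\rho_2$ are positive, and in the theorems below $a\in(0,1)$. The equation models two-dimensional turbulence made of vortices of intensities $1$ and $-a$, see \cite{ss}.

When $\rho_2=0$ we have the standard mean field equation, for which every blow-up point carries the mass $8\pi$ \cite{bm,ls,li}. When $a=1$ we have the sinh-Gordon equation, whose local masses are multiples of $8\pi$ \cite{jwyz,jwy}. For general $a$, a quadratic relation between the two masses is contained in \cite{ors}, and their optimal lower bounds were found in \cite{rz}.

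Let $u_k$ solve \eqref{eq} with parameters $\rho_{i,k}\to\bar\rho_i$. We call $p\in M$ a \emph{blow-up point} if $|u_k(x_k)|\to\infty$ for some $x_k\to p$. By Jensen's inequality this covers the points where one of the two normalized exponentials blows up. Along a subsequence the local masses
\[
\sigma_1(p)=\lim_{\delta\to0}\lim_{k\to\infty}\rho_{1,k}\frac{\int_{B_\delta(p)}h_1e^{u_k}\,dV_g}{\int_Mh_1e^{u_k}\,dV_g},\qquad
\sigma_2(p)=\lim_{\delta\to0}\lim_{k\to\infty}\rho_{2,k}\frac{\int_{B_\delta(p)}h_2e^{-au_k}\,dV_g}{\int_Mh_2e^{-au_k}\,dV_g}
\]
are well defined. The first two results that we reprove are Theorems 1.1 and 1.2 of Jevnikar \cite{jev}.

\begin{theorem}\label{th:mass}
Let $p$ be a blow-up point and $\sigma=(\sigma_1(p),\sigma_2(p))$.
\begin{enumerate}
\item If $\bar\rho_2<8\pi/a^2$, then $\sigma=(8\pi,0)$. If $\bar\rho_1<8\pi$, then $\sigma=(0,8\pi/a^2)$.
\item If $\bar\rho_1<16\pi$ and $\bar\rho_2<16\pi/a^2$, then $\sigma$ is one of
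\[
(8\pi,0),\qquad\left(0,\frac{8\pi}{a^2}\right),\qquad\left(8\pi,\frac{8\pi}{a^2}+\frac{16\pi}{a}\right),
\]
and the last pair can occur only for $a<1/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:comp}
Let $\alpha\in(0,1)$. The solutions of \eqref{eq} are bounded in $C^{2,\alpha}(M)$ when $(\rho_1,\rho_2)$ ranges over a compact subset of either of the following regions:
\begin{enumerate}
\item $\rho_1\notin8\pi\N$, $a^2\rho_2\notin8\pi\N$ and $\min\{\rho_1,a^2\rho_2\}<8\pi$;
\item $\rho_1\in(8\pi,16\pi)$, $a^2\rho_2\in(8\pi,16\pi)$ and $a^2\rho_2\neq8\pi(1+2a)$.
\end{enumerate}
\end{theorem}

The proof in \cite{jev} follows \cite{jwy}. It selects bubbling disks, identifies their limits through the classification of entire Liouville solutions, follows the alternation of fast and slow decay in each disk, and finally merges the disks. None of these steps is needed here. Each of the two densities is a subsolution of the Liouville equation, so Suzuki's inequality \cite{suz} bounds it by its logarithmic mean on any circle enclosing a mass less than $8\pi$. Together with the Pohozaev identity, this settles every case except a common concentration point with $a<1/2$. In that case we choose one radius, at which the second mass already outweighs the first but is still too small to concentrate. One rescaling by this radius separates the two components (Proposition \ref{p:tower}).

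We turn to existence when both parameters are supercritical.

\begin{theorem}\label{th:ex}
Let $\rho_1\in(8\pi,16\pi)$, $a^2\rho_2\in(8\pi,16\pi)$ and $a^2\rho_2\ne8\pi(1+2a)$. Then \eqref{eq} has a solution, whatever the genus of $M$.
\end{theorem}

For $a^2\rho_2<8\pi(1+2a)$ this is \cite[Theorem 1.4]{jev}. It is proved there by a min-max scheme in the spirit of \cite{mr}, built on a scale-invariant improved Moser--Trudinger inequality and on topological joins. For $a^2\rho_2>8\pi(1+2a)$ it is \cite[Theorem 1.5]{jev} in positive genus, and the case of the sphere appears to be new. Our observation is that the a priori bounds survive when the exponent $a$ is allowed to move. In the first range we move it to $1$, where the problem can be made odd. In the second range we write \eqref{eq} as a system and switch off the coupling.

Several ingredients are borrowed. Lemma \ref{l:suzuki} is due to Suzuki \cite{suz}, and the symmetrization in Lemma \ref{l:poh} comes from \cite{os,ors}. The lower bounds for the masses, and their combination with the quadratic relation, appear in \cite{rz}. Circular means are used in \cite{jwy,jev}, and Lemma \ref{l:res} is a version of the vanishing of the residual mass in \cite{bm,jwy2}. For $a=1$, Borsuk's theorem was applied in \cite{jev2}, following \cite{mr2}, and a reformulation as a system and a decoupling argument were used in \cite{jwy2}.

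We use no result of \cite{jev}. Apart from linear elliptic theory and the basic properties of the degree, we quote only Carleman's isoperimetric inequality and, in the last section alone, the degree formula of Chen and Lin \cite{cl}.

Theorem \ref{th:mass} is proved in Section \ref{s:mass} and Theorem \ref{th:comp} in Section \ref{s:comp}. The two ranges of Theorem \ref{th:ex} occupy Sections \ref{s:odd} and \ref{s:dec}.

\medskip
\begin{center}\textbf{Notation}\end{center}

We write $B_r(x)$ for an open disc and $B_r=B_r(0)\subset\R^2$. For $f$ on $M$, $Gf$ is the solution with zero mean of $-\Delta v=f-\int_Mf\,dV_g$. For $F$ on $\R^2$,
\[
NF(x)=-\frac1{2\pi}\int_{\R^2}\log|x-y|\,F(y)\,dy .
\]
Constants $C$ and terms $O(\cdot)$ never depend on $k$. Subscripts indicate other dependences.

\section{Local blow-up masses}\label{s:mass}

With the later deformations in mind, we study for $a,b\ge0$ and $\lambda_1,\lambda_2>0$ the system
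\begin{equation}\label{sys}
v_1=G(f_1-bf_2),\qquad v_2=G(f_2-af_1),\qquad f_i=\lambda_i\frac{h_ie^{v_i}}{\int_Mh_ie^{v_i}\,dV_g}.
\end{equation}
If $ab=1$, then $v_2=-av_1$, and \eqref{sys} is exactly \eqref{eq} for $u=v_1$, with
\[
\lambda_1=\rho_1,\qquad \lambda_2=a^2\rho_2 .
\]
The system is symmetric under the exchange of $(1,b)$ with $(2,a)$, and so are all the lemmas below.

In this section and the next we consider a sequence of solutions of \eqref{sys} with parameters $(a_k,b_k,\lambda_{1,k},\lambda_{2,k})\to(a,b,\lambda_1,\lambda_2)\in[0,\infty)^4$, and with smooth weights such that $\log h_{i,k}$ is bounded in $C^1(M)$. We omit the index $k$ on functions. Passing to a subsequence, $f_i\,dV_g$ converges weakly to a measure $\mu_i$ of mass $\lambda_i$. We put $m_i(p)=\mu_i(\{p\})$. For equation \eqref{eq} we thus have $m_1=\sigma_1$ and $m_2=a^2\sigma_2$.

Fix $p$ and isothermal coordinates $g=e^{\xi}|dx|^2$ centered at $p$ and defined near $\overline B_2$. Let $F_i=e^\xi f_i$ on $B_2$ and $F_i=0$ elsewhere. In these coordinates the Green function differs from $-\frac1{2\pi}\log|x-y|$ by a smooth function. Hence, in $B_1$,
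\begin{equation}\label{loc}
\log F_1=N(F_1-b_kF_2)+R_1,\qquad \log F_2=N(F_2-a_kF_1)+R_2,\qquad|\nabla R_i|\le C,
\end{equation}
and $\int_{\R^2}F_i\le\lambda_{i,k}$. If $x_k\to0$ and $\ell_k\to0$, the rescaled densities $\ell_k^2F_i(x_k+\ell_k\,\cdot)$ have the same properties. Lemmas \ref{l:reg} and \ref{l:poh} use nothing else, so they apply to rescaled sequences as well. In local statements, $m_i$ is the atom at the origin of the weak limit of $F_i$.

For discs with closure in $B_1$, set
\[
Q_i(x,r)=\int_{B_r(x)}F_i,\qquad A_i(x,r)=\fint_{\partial B_r(x)}\log F_i .
\]
The mean of $\log|\cdot-y|$ over $\partial B_r(x)$ is $\log\max\{r,|x-y|\}$. Averaging \eqref{loc} therefore gives
\begin{gather}
A_1(x,r)-A_1(x,s)=-\frac1{2\pi}\int_s^r\bigl(Q_1(x,t)-b_kQ_2(x,t)\bigr)\frac{dt}t+O(1)\quad\text{for }s\le r,\label{slope}\\
|A_i(x,r)-A_i(x',r')|\le C_L\quad\text{if }|x-x'|\le Lr\text{ and }r/L\le r'\le Lr.\label{near}
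\end{gather}
For \eqref{near}, note that $\max\{r,|x-y|\}$ and $\max\{r',|x'-y|\}$ are comparable, uniformly in $y$. By \eqref{near} and Jensen's inequality, $r^2e^{A_i(x,r)}\le C\int_{r/2}^re^{A_i(x,t)}\,t\,dt\le CQ_i(x,r)$. Thus
\begin{equation}\label{jensen}
A_i(x,r)\le-2\log r+C .
\end{equation}

\subsection{Two classical tools}

Carleman's inequality \cite{car,br} states that
\[
4\pi\int_\omega e^H\le\Bigl(\int_{\partial\omega}e^{H/2}\Bigr)^2
\]
whenever $\omega\subset\R^2$ is a smooth, bounded, simply connected domain and $H$ is smooth and subharmonic near $\overline\omega$. We recall how it yields Suzuki's inequality.

\begin{lemma}[\cite{suz}]\label{l:suzuki}
Let $w$ be smooth on the closure of $B=B_r(x)$, with $-\Delta w\le e^w$ and $m=\int_Be^w<8\pi$. Then
\[
w(x)\le\fint_{\partial B}w-2\log\Bigl(1-\frac m{8\pi}\Bigr).
\]
\end{lemma}

\begin{proof}
Solve $-\Delta v=e^w$ in $B$ with $v=0$ on $\partial B$. Then $H=w-v$ is subharmonic, so $w(x)\le\fint_{\partial B}w+\max v$. For $0\le t\le\max v$ let
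\[
P(t)=\int_{\{v>t\}}e^w,\qquad E(t)=\int_{\{v>t\}}e^H .
\]
Since $\Delta v<0$, the critical set of $v$ is null and the components of $\{v>t\}$ are simply connected. By the coarea formula $P$ and $E$ are absolutely continuous, with $P'=e^tE'$. The Cauchy--Schwarz and Carleman inequalities give, for almost every $t$,
\[
-PP'=e^t\int_{\{v=t\}}|\nabla v|\int_{\{v=t\}}\frac{e^H}{|\nabla v|}\ \ge\ 4\pi e^tE .
\]
So $P^2/8\pi-P+e^tE$ is nonincreasing. It vanishes at $t=\max v$, and is therefore nonnegative. Inserting this in the last display gives $-P'\ge4\pi(1-P/8\pi)$. Integration yields $\max v\le-2\log(1-m/8\pi)$.
\end{proof}

\begin{lemma}\label{l:reg}
For each $\eta\in(0,8\pi)$ there are $r_\eta\in(0,1/4)$ and $C_\eta$ such that
\begin{equation}\label{reg}
\log F_i(x)\le A_i(x,r)+C_\eta\qquad\text{if }r\le r_\eta\text{ and }Q_i(x,r)\le8\pi-\eta .
\end{equation}
In particular, either $m_i\ge8\pi$, or $m_i=0$ and $F_i$ is uniformly bounded near the origin.
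\end{lemma}

\begin{proof}
On $B_r(x)$ the function $w=\log F_i-R_i+\sup_{B_r(x)}R_i$ satisfies
\[
-\Delta w\le F_i\le e^w\le e^{Cr}F_i .
\]
Choose $r_\eta$ with $e^{Cr_\eta}(8\pi-\eta)<8\pi$ and apply Lemma \ref{l:suzuki}. If $m_i<8\pi$, then for some fixed $\eta$ and $r$ the hypothesis of \eqref{reg} holds at all $x\in B_r$ for large $k$. Now \eqref{jensen} bounds $F_i$ on $B_r$.
\end{proof}

\begin{lemma}\label{l:poh}
We have
\begin{equation}\label{poh}
a\,m_1(m_1-8\pi)+b\,m_2(m_2-8\pi)=2ab\,m_1m_2 .
\end{equation}
Moreover, if $b_kF_2$ is uniformly bounded near the origin, then $m_1\in\{0,8\pi\}$.
\end{lemma}

\begin{proof}
Let $X(x)=\phi(x/r)\,x$, where $\phi\in C_c^\infty(B_2)$ equals $1$ on $B_1$ and $r$ is small. Put $I_{ij}=-\int F_i\,X\cdot\nabla NF_j$. Integrating by parts and using \eqref{loc},
\begin{equation}\label{parts}
\int F_1\operatorname{div}X=I_{11}-b_kI_{12}+O(r),\qquad\int F_2\operatorname{div}X=I_{22}-a_kI_{21}+O(r).
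\end{equation}
Symmetrization gives
\[
I_{ij}+I_{ji}=\frac1{2\pi}\iint K(x,y)F_i(x)F_j(y)\,dx\,dy,\qquad K(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\]
The kernel $K$ is bounded independently of $r$. It equals $1$ on $B_r\times B_r$, and it is $O(\sqrt r)$ if $x$ or $y$ lies outside $B_{\sqrt r}$. Let $k\to\infty$ and then $r\to0$. The mass of $F_i$ in $B_{\sqrt r}\setminus B_r$ tends to zero, so
\[
I_{ij}+I_{ji}\to\frac{m_im_j}{2\pi},\qquad\int F_i\operatorname{div}X\to2m_i .
\]
Multiplying the identities \eqref{parts} by $a_k$ and $b_k$ respectively and adding, we obtain \eqref{poh}. If $b_kF_2$ is bounded near the origin, so is $\nabla N(b_kF_2)$. Then $b_kI_{12}=O(r)$, and the first identity alone gives $2m_1=m_1^2/4\pi$.
\end{proof}

\subsection{Separation of the two components}

The next proposition replaces the analysis of the bubbling disks.

\begin{proposition}\label{p:tower}
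Suppose that $b>2$, $\lambda_1<16\pi$ and $m_1,m_2>0$. Then $m_1=8\pi$.
\end{proposition}

\begin{proof}
Since $b>2$, we can fix $c$ with $16\pi/b<c<8\pi$. Since $m_1>0$, there are points $x_k\to0$ with $F_1(x_k)\to\infty$. By Lemma \ref{l:reg} we have $m_2\ge8\pi>c$, so there are radii $\ell_k\to0$ with
\[
Q_2(x_k,\ell_k)=c .
\]
For $k$ large and $\ell_k\le t\le1/2$ we have $Q_1(x_k,t)<16\pi<b_kQ_2(x_k,t)$. Hence \eqref{slope} and \eqref{jensen} give
\[
A_1(x_k,t)\le A_1(x_k,1/2)+C\le C .
\]
Fix $\theta\in(0,1)$. Using \eqref{near} with $(x',r')=(x_k,\max\{r,\ell_k\})$, we get
\begin{equation}\label{key}
A_1(x,r)\le C_\theta\qquad\text{whenever }\theta\ell_k\le r\le1/4\text{ and }|x-x_k|\le2r .
\end{equation}

We apply \eqref{reg} twice. First take $x=x_k$ and $r=\theta\ell_k$. By \eqref{key}, the conclusion of \eqref{reg} fails for every $\eta$ once $k$ is large, because $F_1(x_k)\to\infty$. Therefore
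\[
\liminf_{k\to\infty}Q_1(x_k,\theta\ell_k)\ge8\pi .
\]
Next put $\eta=(16\pi-\lambda_1)/2$, let $2\theta\ell_k\le|x-x_k|\le2r_\eta$, and take $r=|x-x_k|/2$. The disc $B_r(x)$ does not meet $B_{\theta\ell_k}(x_k)$. So, uniformly in $x$ and for large $k$,
\[
Q_1(x,r)\le\lambda_1-8\pi+o(1)\le8\pi-\eta .
\]
Now \eqref{reg} and \eqref{key} give $F_1(x)\le C_\theta$. Consequently, for small $\delta$ and large $k$,
\[
0\le Q_1(x_k,\delta)-Q_1(x_k,2\theta\ell_k)\le C_\theta\delta^2 .
\]
Letting $k\to\infty$ and then $\delta\to0$, we find that
\begin{equation}\label{all}
\lim_{k\to\infty}Q_1(x_k,2\theta\ell_k)=m_1\qquad\text{for every }\theta\in(0,1).
\end{equation}

Finally, let $\widetilde F_i=\ell_k^2F_i(x_k+\ell_k\,\cdot)$ and pass to weak limits along a subsequence. By \eqref{all}, the limit of $\widetilde F_1$ has an atom of mass $m_1$ at the origin. On the other hand $\int_{B_1}\widetilde F_2=c<8\pi$, so $\widetilde F_2$ is uniformly bounded near the origin by Lemma \ref{l:reg}. The second assertion of Lemma \ref{l:poh} gives $m_1=8\pi$.
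\end{proof}

\begin{proposition}\label{p:class}
Suppose that $(m_1,m_2)\ne(0,0)$.
\begin{enumerate}
\item If $m_2<8\pi$, then $(m_1,m_2)=(8\pi,0)$. If $m_1<8\pi$, then $(m_1,m_2)=(0,8\pi)$.
\item Assume that $\lambda_1,\lambda_2<16\pi$, and that either $ab=1\le b$ or $b>2$. If $m_1,m_2\ge8\pi$, then $a<1/2$ and $(m_1,m_2)=(8\pi,8\pi(1+2a))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{l:reg} and the second assertion of Lemma \ref{l:poh}. For (2), write $s_i=m_i/8\pi\in[1,2)$. Then \eqref{poh} reads
\[
bs_2(s_2-1-2a)=a(s_1-1)(2bs_2-s_1).
\]
The right-hand side is nonnegative because $b\ge1$. Hence $1+2a\le s_2<2$, so $a<1/2$, and $b>2$ under either assumption. Proposition \ref{p:tower} gives $s_1=1$, and the identity then gives $s_2=1+2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mass}]
If $m_1(p)=m_2(p)=0$, then $f_1$ and $f_2$ are bounded near $p$ by Lemma \ref{l:reg}. By Green's formula so is $u_k$, and $p$ is not a blow-up point. Otherwise we apply Proposition \ref{p:class} with $b=1/a$, recalling that $m_i\le\lambda_i$, $\sigma_1=m_1$ and $\sigma_2=m_2/a^2$.
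\end{proof}

\section{Compactness}\label{s:comp}

By Lemma \ref{l:reg}, each $\mu_i$ has finitely many atoms, and $f_i$ is uniformly bounded on $M$ if there are none. To compare the atoms with the parameters we need the following fact.

\begin{lemma}\label{l:res}
If $m_1(p)-b\,m_2(p)>4\pi$ for some $p$, then $\lambda_1=\sum_{q\in M}m_1(q)$.
\end{lemma}

\begin{proof}
Let $\kappa_k=\log\bigl(\lambda_{1,k}/\int_Mh_1e^{v_1}\,dV_g\bigr)$. In every chart $R_1=\kappa_k+O(1)$, and hence $A_1(x,r)=\kappa_k+O_r(1)$.

In the chart at $p$, we can choose $\gamma>2$ and $r>0$ with the following property: for each $s\in(0,r)$ and all large $k$, we have $Q_1(0,t)-b_kQ_2(0,t)\ge2\pi\gamma$ on $[s,r]$. Then \eqref{slope} and \eqref{jensen} give
\[
\limsup_{k\to\infty}A_1(0,r)\le(\gamma-2)\log s+C_r .
\]
Since $s$ is arbitrary, $\kappa_k\to-\infty$. By \eqref{reg}, $f_1\to0$ uniformly near every point which is not an atom of $\mu_1$. So $\mu_1$ is carried by its atoms.
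\end{proof}

\begin{proposition}\label{p:comp}
The sequence $(v_1,v_2)$ is bounded in $C^{2,\alpha}(M)$ in each of the following cases:
\begin{enumerate}
\item $\lambda_1,\lambda_2\notin8\pi\N$, and either $\min\{\lambda_1,\lambda_2\}<8\pi$ or $a_k=0$ for all $k$;
\item $\lambda_1,\lambda_2\in(8\pi,16\pi)$, $\lambda_2\ne8\pi(1+2a)$, and either $ab=1\le b$ or $b>2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the $L^p$ and Schauder estimates it suffices to bound $f_1$ and $f_2$, that is, to exclude atoms.

(1) We first observe that if $b_kf_2$ is bounded, then so is $f_1$. Indeed, every atom of $\mu_1$ then has mass $8\pi$ by Lemma \ref{l:poh}, and $b\,m_2=0$ everywhere. If there were an atom, Lemma \ref{l:res} would give $\lambda_1\in8\pi\N$. Symmetrically, if $a_kf_1$ is bounded, then so is $f_2$. Now if $\lambda_i<8\pi$, then $f_i$ is bounded, and the observation bounds the other density. If $a_k=0$, it bounds first $f_2$ and then $f_1$.

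(2) Suppose that $p$ is an atom of $\mu_1+\mu_2$. By Proposition \ref{p:class} there are two possibilities. If the masses at $p$ are $(8\pi,0)$, Lemma \ref{l:res} applies to $\mu_1$. As $\lambda_1<16\pi$, this measure has no second atom, so $\lambda_1=8\pi$. If the masses are $(0,8\pi)$ or $(8\pi,8\pi(1+2a))$, then $m_2(p)-a\,m_1(p)\ge8\pi$. In the same way we get $\lambda_2=m_2(p)\in\{8\pi,8\pi(1+2a)\}$. Both conclusions contradict the assumptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Otherwise there are solutions whose norms tend to infinity and whose parameters converge within the region. This contradicts Proposition \ref{p:comp} with $a_k=a$ and $b_k=1/a$.
\end{proof}

\section{Existence by deformation to an odd equation}\label{s:odd}

Let $Y$ be the space of functions in $C^{2,\alpha}(M)$ with zero mean. We use the Leray--Schauder degree and Borsuk's theorem: if $T$ is compact, odd and without fixed points on the boundary of a ball centered at $0$, then the degree of $\mathrm{Id}-T$ on that ball is odd \cite{dei}.

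\begin{proof}[Proof of Theorem \ref{th:ex} for $a^2\rho_2<8\pi(1+2a)$]
The solutions of \eqref{eq} are the fixed points of the compact map $T:Y\to Y$,
\[
T(u)=G\left(\lambda_1\frac{h_1e^u}{\int_Mh_1e^u\,dV_g}-\frac{\lambda_2}{a}\,\frac{h_2e^{-au}}{\int_Mh_2e^{-au}\,dV_g}\right),\qquad\lambda_1=\rho_1,\quad\lambda_2=a^2\rho_2 .
\]
The conditions
\[
0<a\le1,\qquad8\pi<\lambda_1,\lambda_2<16\pi,\qquad\lambda_2<8\pi(1+2a)
\]
define a convex set, which contains both the given triple $(a,\lambda_1,\lambda_2)$ and $(1,12\pi,12\pi)$. Move $(a,\lambda_1,\lambda_2,h_1,h_2)$ along a segment to $(1,12\pi,12\pi,1,1)$. By Proposition \ref{p:comp}(2) with $b=1/a$, all fixed points along this segment lie in one ball of $Y$. At the endpoint,
\[
T(u)=12\pi\,G\left(\frac{e^u}{\int_Me^u\,dV_g}-\frac{e^{-u}}{\int_Me^{-u}\,dV_g}\right)
\]
is odd. By homotopy invariance and Borsuk's theorem, the original map $\mathrm{Id}-T$ has odd degree on large balls. It therefore has a zero.
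\end{proof}

\section{Existence by decoupling}\label{s:dec}

For the remaining range we use the formula of Chen and Lin \cite{cl}. If $h$ is smooth and positive and $\lambda\in(8\pi n,8\pi(n+1))$, then the map $v\mapsto v-G\bigl(\lambda he^v/\int_Mhe^v\,dV_g\bigr)$ has degree
\begin{equation}\label{deg}
d_n=\frac1{n!}\prod_{j=1}^n\bigl(j-\chi(M)\bigr)
\end{equation}
on large balls of $Y$. Here $\chi(M)$ is the Euler characteristic and $d_0=1$.

\begin{proof}[Proof of Theorem \ref{th:ex} for $a^2\rho_2>8\pi(1+2a)$]
Call $a_0$ the given exponent and put $b_0=1/a_0$, $\lambda_1=\rho_1$, $\lambda_2=a_0^2\rho_2$. Since $8\pi(1+2a_0)<\lambda_2<16\pi$, we have $b_0>2$. Regard \eqref{sys} as a fixed point problem for a compact map of $Y\times Y$. Keep $\lambda_i$ and $h_i$ fixed, and move $(a,b)$ along the two segments
\[
(a_0,b_0)\longrightarrow(0,b_0)\longrightarrow(0,0).
\]
On the first segment $b>2$ and $\lambda_2>8\pi(1+2a)$, so the solutions are bounded by Proposition \ref{p:comp}(2). On the second $a=0$, so they are bounded by Proposition \ref{p:comp}(1).

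At $(0,0)$ the system consists of two independent mean field equations. By the product formula and \eqref{deg}, its degree is $(1-\chi(M))^2$, which is nonzero because $\chi(M)$ is even. Hence \eqref{sys} has a solution at $(a_0,b_0)$, and its first component solves \eqref{eq}.
\end{proof}

\begin{remark}
Suppose that one of $\rho_1$, $a^2\rho_2$ is less than $8\pi$ and the other lies in $(8\pi n,8\pi(n+1))$. By Proposition \ref{p:comp}(1) we may move $(a,b)$ straight to $(0,0)$, so the system has degree $d_n$. This recovers the semi-coercive result \cite[Theorem 1.3]{jev}, except on the sphere with $n\ge2$. There $d_n=0$, and we offer no substitute for the variational argument of \cite{jev}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{br} E. F. Beckenbach and T. Rad\'o, \emph{Subharmonic functions and surfaces of negative curvature}, Trans. Amer. Math. Soc. 35 (1933), 662--674.

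\bibitem{bm} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{car} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. 9 (1921), 154--160.

\bibitem{cl} C.-C. Chen and C.-S. Lin, \emph{Topological degree for a mean field equation on Riemann surfaces}, Comm. Pure Appl. Math. 56 (2003), 1667--1727.

\bibitem{dei} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{jev} A. Jevnikar, \emph{Blow-up analysis and existence results in the supercritical case for an asymmetric mean field equation with variable intensities}, J. Differential Equations 263 (2017), 972--1008; arXiv:1609.05373.

\bibitem{jev2} A. Jevnikar, \emph{New existence results for the mean field equation on compact surfaces via degree theory}, arXiv:1409.7798.

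\bibitem{jwy} A. Jevnikar, J. Wei and W. Yang, \emph{Classification of blow-up limits for the sinh-Gordon equation}, arXiv:1602.02437.

\bibitem{jwy2} A. Jevnikar, J. Wei and W. Yang, \emph{On the topological degree of the mean field equation with two parameters}, arXiv:1602.03354.

\bibitem{jwyz} J. Jost, G. Wang, D. Ye and C. Zhou, \emph{The blow up analysis of solutions of the elliptic sinh-Gordon equation}, Calc. Var. Partial Differential Equations 31 (2008), 263--276.

\bibitem{li} Y. Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. 200 (1999), 421--444.

\bibitem{ls} Y. Y. Li and I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{mr} A. Malchiodi and D. Ruiz, \emph{A variational analysis of the Toda system on compact surfaces}, Comm. Pure Appl. Math. 66 (2013), 332--371.

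\bibitem{mr2} A. Malchiodi and D. Ruiz, \emph{On the Leray--Schauder degree of the Toda system on compact surfaces}, arXiv:1311.7375.

\bibitem{ors} H. Ohtsuka, T. Ricciardi and T. Suzuki, \emph{Blow-up analysis for an elliptic equation describing stationary vortex flows with variable intensities in 2D-turbulence}, J. Differential Equations 249 (2010), 1436--1465.

\bibitem{os} H. Ohtsuka and T. Suzuki, \emph{Mean field equation for the equilibrium turbulence and a related functional inequality}, Adv. Differential Equations 11 (2006), 281--304.

\bibitem{rz} T. Ricciardi and G. Zecca, \emph{Minimal blow-up masses and existence of solutions for an asymmetric sinh-Poisson equation}, arXiv:1605.05895.

\bibitem{ss} K. Sawada and T. Suzuki, \emph{Derivation of the equilibrium mean field equations of point vortex and vortex filament system}, Theoret. Appl. Mech. Japan 56 (2008), 285--290.

\bibitem{suz} T. Suzuki, \emph{Global analysis for a two-dimensional elliptic eigenvalue problem with the exponential nonlinearity}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 367--397.

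\end{thebibliography}

\end{document}
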